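\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\et}{\chi_{\rm top}}
\DeclareMathOperator{\Sing}{Sing}
\numberwithin{equation}{section}

\begin{document}
\title[Fibrations on manifolds with vanishing second Betti number]{Fibrations on complex manifolds with vanishing second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a compact, connected complex manifold $Z$ of dimension $n$ has second Betti number zero and non-zero Euler characteristic. We show that every holomorphic mapping from $Z$ to a K\"ahler space has a fiber of dimension at least $n/2$, and we prove a similar result for meromorphic mappings. For $n=3$ this recovers theorems of Campana--Demailly--Peternell and Honda--Viaclovsky. For $n=4$ it implies that a fourfold with $b_1=b_2=b_3=0$ dominates no surface, and so has algebraic dimension at most one. We also construct infinitely many manifolds satisfying our hypotheses in each dimension $n\geq 3$.
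\end{abstract}
\maketitle

\section{Introduction}

Our first theorem restricts the fibrations of a complex manifold with vanishing second Betti number, in any dimension.

\begin{theorem}\label{thm:main1}
Let $Z$ be a compact, connected complex manifold of dimension $n$ with $b_2(Z)=0$. Suppose that some Chern number of $Z$, for example the Euler characteristic $\et(Z)$, is not zero. Then every holomorphic mapping from $Z$ to a compact K\"ahler space has a fiber of dimension at least $n/2$.
\end{theorem}

Thus a K\"ahler base of an equidimensional fibration of $Z$ has dimension at most $n/2$. The base may be singular and need not be algebraic.

Theorem~\ref{thm:main1} is a special case of a result on meromorphic mappings. If $f:Z\dashrightarrow Y$ has indeterminacy locus $I$, let $d(f)$ be the largest of the dimensions of $I$ and of the fibers of $f|_{Z\setminus I}$. We write $\sigma(Z)$ for the signature.

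\begin{theorem}\label{thm:main2}
Let $Z$ be a compact, connected complex manifold of dimension $n$, let $(Y,\omega)$ be a compact K\"ahler space, and let $f:Z\dashrightarrow Y$ be a meromorphic mapping with $f^*[\omega]=0$ in $H^2(Z,\RR)$.
\begin{itemize}
\item[(i)] If $d(f)<n/2$, then all Chern numbers of $Z$ vanish.
\item[(ii)] If $d(f)=n/2$, then $(-1)^{n/2}\sigma(Z)\geq|\et(Z)|$.
\end{itemize}
\end{theorem}

In dimensions three and four, if $f$ is dominant and $\dim Y\geq 2$, we can arrange $d(f)\leq n/2$ by modifying $Y$. This gives a statement with no hypothesis on the fibers.

\begin{theorem}\label{thm:main3}
Let $Z$ be a compact, connected complex manifold which is either a threefold with $b_1=b_2=0$ and $b_3\neq2$, or a fourfold with $b_1=b_2=b_3=0$. Then $Z$ admits no dominant meromorphic mapping to a compact complex surface, nor to a compact K\"ahler manifold of dimension at least two. In particular, the algebraic dimension satisfies $a(Z)\leq1$.
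\end{theorem}

For threefolds, the bound $a(Z)\leq 1$ follows from \cite[Theorem~2.1]{CDP20} or \cite[Theorem~3.1]{LRS18}. Honda and Viaclovsky \cite{HV} used it, along with a detailed study of singular K3 and elliptic surfaces, to exclude holomorphic mappings onto arbitrary surfaces. Peternell extended this to meromorphic mappings for complex structures on $S^6$ of algebraic dimension zero \cite[Corollary~2.2]{Pet}. Our proof is independent of these results. The bound is attained by the complex structure on $S^6$ of Alp\"oge and Claude, which fibers over $\PP^1$; see \cite{AC,Engel}. We know of no earlier result of this kind for $n\geq4$.

Products of six-spheres and Clemens threefolds satisfy the hypotheses of Theorem~\ref{thm:main1}, but their dimension is divisible by three. Our last theorem provides examples in every dimension $n\geq3$, including fourfolds as in Theorem~\ref{thm:main3}.

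\begin{theorem}\label{thm:main4}
For every $n\geq3$ there are simply connected compact complex $n$-folds with $b_2=0$ and $(-1)^n\et$ arbitrarily large. For $n\geq4$ they admit free holomorphic involutions whose quotients have $b_1=b_2=b_3=0$.
\end{theorem}

The construction adapts that of Viaclovsky \cite{Via}, who obtained threefolds from an automorphism of a K3 surface, building on ideas of Engel \cite{Engel} and Tsuji \cite{Tsuji}. We use automorphisms of abelian varieties instead.

\begin{remark}
Theorem~\ref{thm:main2} is sharp. Let $S\to\PP^1$ be an elliptic Hopf surface blown up at one point. The fiber class is zero, $\et(S)=1$ and $\sigma(S)=-1$. The mapping $S^k\to(\PP^1)^k$ has $d(f)=n/2$ and gives equality in (ii).

We do not know whether Theorem~\ref{thm:main1} is sharp in general; powers of the six-sphere show that $n/2$ cannot be replaced by anything larger than $2n/3$. Also, for $n\geq5$ our results do not bound $a(Z)$, because the algebraic reduction could have a large indeterminacy locus.
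\end{remark}

\subsection{Outline of the paper}
As in \cite{CDP20,LRS18}, we show that an Euler characteristic vanishes by twisting with a generic topologically trivial line bundle. The new point is to obtain the vanishing from curvature. An exact $(1,1)$-form is the curvature of a line bundle whose positive and negative powers lie in a single holomorphic family. If the form has more than $n/2$ positive eigenvalues everywhere, then the vanishing theorems for the positive and for the negative powers together cover all degrees.

Section~\ref{s:pre} contains preliminaries. In Section~\ref{s:pos} we construct a smooth form in the class $f^*[\omega]$ with at least $n-d(f)$ positive eigenvalues everywhere. Theorems~\ref{thm:main1} and~\ref{thm:main2} are proved in Section~\ref{s:chern}, and Theorem~\ref{thm:main3} in Section~\ref{s:low}. Section~\ref{s:ex}, which can be read independently, proves Theorem~\ref{thm:main4}.

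\section{Preliminaries}\label{s:pre}

Throughout Sections~\ref{s:pre}--\ref{s:low}, $Z$ is a compact, connected complex manifold of dimension $n$ with a fixed Hermitian form $\gamma$. We write $dd^c=i\partial\bar\partial$.

\subsection{Partial positivity}
\begin{definition}
A real $(1,1)$-form is \emph{$q$-positive} at a point if it has at least $n-q$ positive eigenvalues there. If no point or subset is specified, the condition is imposed on all of $Z$.
\end{definition}

Adding a semipositive form preserves $q$-positivity. We use the following theorem of Andreotti and Grauert; see \cite{AG} or \cite[Chapter~VII, \S5]{Dem}. It does not require $Z$ to be K\"ahler.

\begin{theorem}\label{thm:AG}
Let $L$ be a Hermitian holomorphic line bundle on $Z$ with $q$-positive curvature, and let $F$ be a holomorphic vector bundle. Then $H^j(Z,F\otimes L^m)=0$ for all $j>q$ and all sufficiently large $m$.
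\end{theorem}

\subsection{Pullbacks of K\"ahler forms}
A K\"ahler form $\omega$ on a reduced complex space $Y$ is given by local potentials whose differences are pluriharmonic, and which extend to smooth strictly plurisubharmonic functions under local embeddings $Y\subset\CC^N$. If $h$ is a holomorphic mapping from a manifold to $Y$, then $h^*\omega$ is smooth, closed and semipositive. Its kernel is the kernel of $dh$, computed in a local embedding.

Let $f:Z\dashrightarrow Y$ be meromorphic with indeterminacy locus $I$. Choose a desingularization $\pi:Z'\to Z$ of its graph which is an isomorphism over $Z\setminus I$, and let $f':Z'\to Y$ be the induced mapping. Then
\begin{align}\label{e:T}
T=\pi_*(f'^*\omega)
\end{align}
is a closed positive $(1,1)$-current, equal to the smooth form $f^*\omega$ on $Z\setminus I$. By definition, $f^*[\omega]$ is the de Rham class of $T$.

\subsection{Defining functions}
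The next lemma is standard; compare \cite[Lemma~2.1]{DP}.

\begin{lemma}\label{l:rho}
For every closed analytic subset $V\subset Z$ there are a smooth function $\rho\geq0$ with zero set $V$ and a constant $C_0>0$ with the following properties.
\begin{itemize}
\item[(i)] The form $dd^c\rho$ is semipositive at every $x\in V$. Its kernel is $T_xV$ if $x$ is a smooth point of $V$.
\item[(ii)] We have $dd^c\log(\rho+\eta)\geq-C_0\gamma$ on $Z$ for every $\eta>0$, and on $Z\setminus V$ for $\eta=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Cover $Z$ by finitely many open sets on which the reduced ideal of $V$ is generated by a tuple $g_a$ of holomorphic functions. Take a subordinate partition of unity $\chi_a$, and put $\rho=\sum_a\chi_a|g_a|^2$. At a point of $V$, the Levi form of $\rho$ is $\xi\mapsto\sum_a\chi_a|dg_a(\xi)|^2$. This gives (i).

For (ii), fix a point $x$ and an index $a$ with $\chi_a(x)>0$. Near $x$, each tuple $g_b$ contributing to the sum equals $M_bg_a$ for a holomorphic matrix $M_b$, where we take $M_a$ to be the identity. So $\rho$ is the squared norm of $g_a$ for the smooth positive definite metric $h=\sum_b\chi_bM_b^*M_b$ on a trivial bundle. Hence $\rho+\eta$ is the squared norm of the holomorphic section $(g_a,\sqrt\eta)$ for the metric $h\oplus1$. It follows that $dd^c\log(\rho+\eta)$ is bounded below in terms of the curvature of $h$ alone. Compactness of $Z$ gives a uniform constant.
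\end{proof}

\section{Partial positivity of the pullback class}\label{s:pos}

This section is devoted to the following result.

\begin{proposition}\label{p:pos}
Let $f:Z\dashrightarrow Y$ be a meromorphic mapping to a compact K\"ahler space $(Y,\omega)$, and put $q=d(f)$. Then $f^*[\omega]$ contains a smooth closed $q$-positive $(1,1)$-form.
\end{proposition}

For a holomorphic mapping to a manifold this is due to Matsumura \cite{Mat}, following Sommese's work on $k$-ample bundles \cite{Som}. In the meromorphic case we must also remove the singularities of the current $T$ in \eqref{e:T}. We begin by stratifying $Z$.

\begin{lemma}\label{l:strat}
There are closed analytic subsets
\begin{align*}
Z=V_0\supset V_1\supset\dots\supset V_r=I\supset\dots\supset V_s=\emptyset
\end{align*}
such that $S_i=V_i\setminus V_{i+1}$ consists of smooth points of $V_i$, and such that for $i<r$ and $x\in S_i$, the restriction of $f^*\omega$ to $T_xV_i$ has kernel of dimension at most $q$.
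\end{lemma}
\begin{proof}
Suppose that $V_i\supsetneq I$ has been defined. For each irreducible component $C\not\subset I$ of $V_i$, choose a desingularization $\nu:C'\to C$ such that $f\circ\nu$ is holomorphic. The set where $d(f\circ\nu)$ has less than its generic rank is a proper analytic subset of $C'$. Let $B_C$ be the union of its image with the set over which $\nu$ is not an isomorphism. By the proper mapping theorem, $B_C$ is a proper analytic subset of $C$. Put
\begin{align*}
V_{i+1}=I\cup\Sing V_i\cup\bigcup_CB_C.
\end{align*}
Then $f|_{S_i}$ has locally constant rank. The kernel of its differential is therefore the tangent space to a fiber of $f|_{S_i}$, and has dimension at most $q$. The dimension of $V_i\setminus I$ drops at each step, so we arrive at $V_r=I$. For $i\geq r$, put $V_{i+1}=\Sing V_i$.
\end{proof}

Let $\rho_i$ be the function attached to $V_i$ by Lemma~\ref{l:rho}, and take one constant $C_0$ for all $i$. Let $T^0$ be the semipositive form, not necessarily continuous, which equals $f^*\omega$ on $Z\setminus I$ and zero on $I$. Since $\dim I\leq q$, Lemmas~\ref{l:rho} and~\ref{l:strat} show that
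\begin{align}\label{e:star}
T^0+dd^c\rho_i\ \text{ is $q$-positive on $S_i$, for $0\leq i<s$.}
\end{align}

\begin{lemma}\label{l:open}
Let $\beta$ be a continuous real $(1,1)$-form. The set on which $T^0+\beta$ is $q$-positive is open. If it contains a compact set $K$, then $T^0+\beta-\delta\gamma$ is $q$-positive on $K$ for some $\delta>0$.
\end{lemma}
\begin{proof}
Openness away from $I$ follows from continuity. If $T^0+\beta$ is $q$-positive at $x\in I$, then $\beta$ is $q$-positive near $x$, and hence so is $T^0+\beta$. For the last assertion, the open sets corresponding to the forms $\beta-\delta\gamma$ increase as $\delta$ decreases to zero, and they cover $K$.
\end{proof}

\begin{lemma}\label{l:phi}
There is a smooth function $\phi$ such that $T^0+dd^c\phi$ is $q$-positive on $Z$.
\end{lemma}
\begin{proof}
By descending induction we find $\phi_i$ such that $T^0+dd^c\phi_i$ is $q$-positive on $V_i$. Start with $\phi_s=0$. Given $\phi_{i+1}$, the form $T^0+dd^c\phi_{i+1}$ is $q$-positive on an open set $U\supset V_{i+1}$. Put $\phi_i=\rho_i+\epsilon\phi_{i+1}$, where $0<\epsilon\leq1$. On $V_i$ both $T^0$ and $dd^c\rho_i$ are semipositive, so there
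\begin{align*}
T^0+dd^c\phi_i\geq\epsilon\,(T^0+dd^c\phi_{i+1}).
\end{align*}
This settles the points of $V_i\cap U$ for every $\epsilon$. The set $V_i\setminus U$ is a compact subset of $S_i$. By \eqref{e:star} and Lemma~\ref{l:open}, $T^0+dd^c\phi_i$ is $q$-positive there when $\epsilon$ is small. Finally take $\phi=\phi_0$.
\end{proof}

Smoothing $T$ introduces a negative part near $I$. The next lemma compensates for it, at an arbitrarily small cost elsewhere.

\begin{lemma}\label{l:psi}
For any $\delta,C>0$ there is a smooth function $\psi$ such that $dd^c\psi\geq-\delta\gamma$ on $Z$, and $dd^c\psi-C\gamma$ is $q$-positive on $I$.
\end{lemma}
\begin{proof}
Fix $c>0$ with $csC_0\leq\delta$. For constants $\eta_i>0$ to be chosen, set
\begin{align*}
\psi=c\sum_{i=r}^{s-1}\log(\rho_i+\eta_i),\qquad
\beta_i=dd^c\log(\rho_i+\eta_i)+C_0\gamma\geq0.
\end{align*}
For any choice of these constants we have $dd^c\psi\geq c\beta_i-\delta\gamma$ for each $i$. Let $U_i$ be the open set on which $c\beta_i-(C+\delta)\gamma$ is $q$-positive; it depends only on $\eta_i$. It suffices to make these sets cover $I$.

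Suppose that $\eta_j$ has been chosen for $j>i$ so that $\bigcup_{j>i}U_j\supset V_{i+1}$. Then $K=V_i\setminus\bigcup_{j>i}U_j$ is a compact subset of $S_i\subset I$, so $dd^c\rho_i$ is $q$-positive on $K$ by \eqref{e:star}. Since $\rho_i$ and $d\rho_i$ vanish on $V_i$, we have $\beta_i\geq\eta_i^{-1}dd^c\rho_i$ on $K$. Hence $K\subset U_i$ when $\eta_i$ is small. The lemma follows by descending induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pos}]
If $I=\emptyset$, this is Lemma~\ref{l:phi}, so assume $I\neq\emptyset$. By patching local plurisubharmonic potentials of $T$ with a partition of unity, write
\begin{align*}
T=\alpha_0+dd^cu_0.
\end{align*}
Here $\alpha_0$ is smooth and closed, while $u_0$ is bounded above and is smooth on $Z\setminus I$.

By Lemmas~\ref{l:open} and~\ref{l:phi}, there are $\phi$ and $\delta>0$ such that $T^0+dd^c\phi-2\delta\gamma$ is $q$-positive. Put $u=u_0+(\delta/C_0)\log\rho_r$. Then $u$ tends to $-\infty$ along $I$, and
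\begin{align*}
\alpha_0+dd^cu\geq T^0-\delta\gamma\quad\text{on }Z\setminus I.
\end{align*}
Choose $C>0$ such that
\begin{align}\label{e:C}
\alpha_0+dd^c\phi\geq-C\gamma,\qquad dd^c\phi-\delta\gamma\geq-C\gamma.
\end{align}
Let $\psi$ be given by Lemma~\ref{l:psi}, and let $U\supset I$ be an open set on which $dd^c\psi-C\gamma$ is $q$-positive. Choose $A$ with $u>-A$ on $Z\setminus U$. Let $\kappa:\RR\to\RR$ be smooth and convex, constant near $-\infty$, and equal to the identity on $[-A,\infty)$. Then $0\leq\kappa'\leq1$, and $\kappa(u)$ extends smoothly to $Z$. We claim that
\begin{align*}
\alpha=\alpha_0+dd^c\big(\kappa(u)+\phi+\psi\big),
\end{align*}
which represents $f^*[\omega]$, is $q$-positive.

Write $t=\kappa'(u)$, which vanishes near $I$. Convexity of $\kappa$ gives
\begin{align*}
\alpha\geq(1-t)(\alpha_0+dd^c\phi)+t\,(T^0+dd^c\phi-\delta\gamma)+dd^c\psi.
\end{align*}
By \eqref{e:C}, $\alpha\geq dd^c\psi-C\gamma$, so $\alpha$ is $q$-positive on $U$. Outside $U$ we have $t=1$, so $\alpha\geq T^0+dd^c\phi-2\delta\gamma$, which is also $q$-positive.
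\end{proof}

\section{Constraints on the Chern numbers}\label{s:chern}

We now bring in exactness.

\begin{proposition}\label{p:gv}
Suppose that $Z$ carries a smooth, $d$-exact, $q$-positive real $(1,1)$-form $\alpha$. For every holomorphic vector bundle $F$ there is a topologically trivial holomorphic line bundle $L$ such that
\begin{align*}
H^j(Z,F\otimes L)=0\quad\text{unless}\quad n-q\leq j\leq q.
\end{align*}
\end{proposition}
\begin{proof}
Write $\alpha=d\theta$ with $\theta$ real. Since $\alpha$ has type $(1,1)$, we have $\bar\partial\theta^{0,1}=0$. If $s$ is the coordinate on $\CC$, the operator $\bar\partial-is\,\theta^{0,1}$ therefore defines a holomorphic structure on the trivial line bundle over $Z\times\CC$. Let $L_s$ be its restriction to $Z\times\{s\}$, so that $L_s\otimes L_{s'}=L_{s+s'}$. The Chern connection of the constant metric on $L_1$ is $d-i\theta$, and its curvature $\Theta$ satisfies $i\Theta=\alpha$.

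By Grauert's semicontinuity theorem, the sets
\begin{align*}
\Sigma_j=\{s\in\CC\mid H^j(Z,F\otimes L_s)\neq0\}
\end{align*}
are closed analytic subsets of $\CC$. If $j>q$, then Theorem~\ref{thm:AG} shows that $\Sigma_j$ omits all large positive integers. If $j<n-q$, then Serre duality and Theorem~\ref{thm:AG} give
\begin{align*}
H^j(Z,F\otimes L_{-m})^*\simeq H^{n-j}(Z,K_Z\otimes F^*\otimes L_1^m)=0
\end{align*}
for large $m$. In both cases $\Sigma_j\neq\CC$, so $\Sigma_j$ is discrete. Take $L=L_s$ with $s$ outside these finitely many discrete sets.
\end{proof}

\begin{theorem}\label{thm:form}
Suppose that $Z$ carries a smooth, $d$-exact, $q$-positive real $(1,1)$-form.
\begin{itemize}
\item[(i)] If $q<n/2$, then $\chi(Z,F)=0$ for every holomorphic vector bundle $F$, and all Chern numbers of $Z$ vanish.
\item[(ii)] If $q=n/2$, then $(-1)^q\chi(Z,F)\geq0$ for every holomorphic vector bundle $F$, and $(-1)^q\sigma(Z)\geq|\et(Z)|$.
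\end{itemize}
\end{theorem}
\begin{proof}
The Riemann--Roch formula holds on every compact complex manifold \cite{AS}. It gives $\chi(Z,F)=\chi(Z,F\otimes L)$ for topologically trivial $L$. So the statements about $\chi(Z,F)$ follow from Proposition~\ref{p:gv}.

Let $R\subset H^*(Z,\QQ)$ be the span of the Chern characters of holomorphic vector bundles. It is a subring. It is stable under the Adams operations, which multiply $H^{2j}$ by $k^j$, so it is graded. Hence $R$ contains each component of ${\rm ch}(TZ)$, and therefore every polynomial in the Chern classes of $Z$. In case (i) we have $\int_Zx\,{\rm td}(Z)=0$ for all $x\in R$. Taking $x$ to be a Chern monomial of top degree shows that the corresponding Chern number is zero.

In case (ii), put $e_p=(-1)^q\chi(Z,\Omega_Z^p)\geq0$. The index theorem gives
\begin{align*}
\sigma(Z)=\sum_p\chi(Z,\Omega_Z^p),\qquad\et(Z)=\sum_p(-1)^p\chi(Z,\Omega_Z^p).
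\end{align*}
Thus $(-1)^q\sigma(Z)=\sum_pe_p\geq|\sum_p(-1)^pe_p|=|\et(Z)|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
If $f^*[\omega]=0$, the form given by Proposition~\ref{p:pos} is exact, so Theorem~\ref{thm:main2} follows from Theorem~\ref{thm:form}. When $b_2(Z)=0$ the class $f^*[\omega]$ is automatically zero, and Theorem~\ref{thm:main1} is the case $I=\emptyset$ of Theorem~\ref{thm:main2}~(i).
\end{proof}

\begin{remark}
Theorem~\ref{thm:form} also applies when there is no fibration. For example, on any complex six-sphere, every closed real $(1,1)$-form has at most one positive eigenvalue at some point.
\end{remark}

\section{The cases $n=3$ and $n=4$}\label{s:low}

By modifying the base, we can trade large fibers for indeterminacy.

\begin{proposition}\label{p:low}
Suppose that $b_2(Z)=0$, and that there is a dominant meromorphic mapping $f:Z\dashrightarrow Y$ to a compact K\"ahler manifold of dimension $k\geq2$. If $n=3$, then $\et(Z)=0$. If $n=4$, then $\sigma(Z)\geq|\et(Z)|$.
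\end{proposition}
\begin{proof}
By Hironaka's flattening theorem \cite{Hir}, there is a composition of blowups $Y_1\to Y$ such that the strict transform $\Gamma\subset Z\times Y_1$ of the graph of $f$ is flat over $Y_1$. All fibers of $\Gamma\to Y_1$ then have dimension $n-k$. Let $Y_2\to Y_1$ be a desingularization by blowups. The manifold $Y_2$ is projective over $Y$, so it is K\"ahler.

Consider the induced mapping $f_2:Z\dashrightarrow Y_2$. Its indeterminacy locus has codimension at least two, because $Z$ is smooth. Outside this locus, each fiber of $f_2$ lies in a fiber of $\Gamma\to Y_1$. Therefore $d(f_2)\leq n-2$. If $n=3$, Theorem~\ref{thm:main2}~(i) applies. If $n=4$, either part (ii) applies, or part (i) gives $\sigma(Z)=\et(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
In the threefold case $\et(Z)=2-b_3(Z)\neq0$. In the fourfold case $\et(Z)=2+b_4(Z)>\sigma(Z)$. So Proposition~\ref{p:low} excludes K\"ahler targets of dimension at least two. Applied to a smooth projective algebraic reduction, this gives $a(Z)\leq1$.

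It remains to see, as in \cite[Proposition~3.1]{HV}, that a surface $Y$ dominated by $Z$ can be taken to be K\"ahler. We may assume that $Y$ is smooth. Choose a smooth modification $Z'$ of $Z$ mapping holomorphically onto $Y$. Then $b_1(Z')=b_1(Z)=0$, and the image of $\pi_1(Z')$ has finite index in $\pi_1(Y)$. Hence $b_1(Y)=0$, and $Y$ is K\"ahler by \cite[Theorem~IV.3.1]{BHPV}.
\end{proof}

\section{Examples in every dimension}\label{s:ex}

In this section we prove Theorem~\ref{thm:main4}. Following \cite{Via}, we glue together the two ends of a degenerating family of annuli, and then replace an elliptic curve by a Hopf manifold. Put $m=n-1\geq2$.

\subsection{An automorphism of an abelian variety}
Let $A$ be the $m$th power of an elliptic curve. Let $g\in{\rm GL}(m,\ZZ)$ be the companion matrix of $x^m-x-1$, regarded as an automorphism of $A$. Denote its eigenvalues by $\lambda_1,\dots,\lambda_m$.

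\begin{lemma}\label{l:g}
The $\lambda_j$ are distinct, and $1-g^*$ is invertible on $H^1(A,\ZZ)$ and on $H^2(A,\QQ)$.
\end{lemma}
\begin{proof}
A multiple root would equal $-m/(m-1)$, which is not an algebraic unit. Since $\det(1-g)=-1$, the statement for $H^1$ holds. The eigenvalues on $H^2$ are products $\lambda_i\lambda_j$. If both $x$ and $x^{-1}$ were roots, then $x^m=x+1=1-x^{m-1}$. This gives $x^{m-2}=-1$ and then $x^2+x+1=0$. But no power of a cube root of unity is $-1$.
\end{proof}

Thus $g^*-1$ is invertible on the rational N\'eron--Severi group, so there is a line bundle $M$ for which $Q=g^*M\otimes M^{-1}$ is ample. Replacing $M$ by a power, we may assume that $Q$ is very ample, with $c_1(Q)^m$ as large as we wish.

Put $L=M\otimes(-1)^*M$. The involution $-1$ of $A$ lifts to $L$ by exchanging the factors. This lift acts trivially on the fibers over the set $A[2]$ of $2$-torsion points. The bundle
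\begin{align*}
{\rm Hom}(L,g^*L)=Q\otimes(-1)^*Q
\end{align*}
has invariant sections $s\otimes(-1)^*s$, for $s\in H^0(A,Q)$, and these have no common zero. By Bertini's theorem there is an invariant section $\varphi$ whose divisor $D$ is smooth and disjoint from $A[2]$. It is ample, hence connected. As $TA$ is trivial, $c(D)=(1+D)^{-1}|_D$, so
\begin{align}\label{e:chiD}
\et(D)=(-1)^{m-1}D^m=(-1)^n2^m\,c_1(Q)^m.
\end{align}

\subsection{The family of annuli}
Choose an invariant Hermitian metric on $L$, and scale $\varphi$ so that $|\varphi|<1/4$. The space
\begin{align*}
W=\{(a,x,y)\mid a\in A,\ x\in L_{g(a)},\ y\in L_a^{-1},\ xy=\varphi(a)\}
\end{align*}
is smooth, because $D$ is smooth. Its subsets $\{1/2<|y|<2\}$ and $\{1/2<|x|<2\}$ are disjoint. Each is biholomorphic to $\{\xi\in L\mid1/2<|\xi|<2\}$, through $\xi=y^{-1}$ and $\xi=x$ respectively. Identifying these two subsets of $\{|x|<2,\ |y|<2\}$ produces a compact complex $n$-fold $X$. Topologically, $X$ is obtained by gluing the two boundary components of $\{|x|\leq1,\ |y|\leq1\}$.

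The circle action $(x,y)\mapsto(e^{2\pi is}x,e^{-2\pi is}y)$ descends to $X$. It fixes the copy $\{x=y=0\}$ of $D$ and is free elsewhere. The function $|x|^2-|y|^2$ identifies the orbit space of each annulus, singular or not, with an interval. So $X/S^1$ is the mapping torus $P$ of $g$, and $D$ lies in one fiber of $P\to S^1$.

Let $\iota$ be the involution of $X$ obtained by composing the lift of $-1$ with the half-turn of the circle action. A fixed point would have to lie over $A[2]$, where $\iota$ is just the half-turn. Since $D\cap A[2]=\emptyset$, the involution $\iota$ is free.

The annulus over $0\in A$ closes up to an elliptic curve $E\subset X$. Its image in $P$ is the circle $c$ through the origin.

\subsection{The Hopf transformation}
We first find a normal form near $E$. Choose linear coordinates $z$ at $0\in A$ in which $g$ is $z\mapsto\lambda z=(\lambda_1z_1,\dots,\lambda_mz_m)$. Choose a local frame of $L$ invariant under the lift of $-1$, and write $y^{-1}=e^{2\pi it}$ and $\varphi=e^{2\pi ih(z)}$ in this frame. Then $h=\sum_kh_kz^k$ is even, and $\tau_0=h(0)$ has positive imaginary part. Near $E$, the manifold $X$ is described by the identifications
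\begin{align}\label{e:id}
(z,t)\sim(z,t+1),\qquad(z,t)\sim(\lambda z,t+h(z)).
\end{align}

Let $\mathcal R=\{k\in\ZZ_{\geq0}^m\mid\lambda^k=1\}$, which is a finitely generated monoid by Gordan's lemma. Put
\begin{align*}
\tau(z)=\sum_{k\in\mathcal R}h_kz^k,\qquad\mu(z)=\sum_{k\notin\mathcal R}\frac{h_k}{\lambda^k-1}z^k.
\end{align*}
For $k\notin\mathcal R$, the number $\lambda^k-1$ is a non-zero algebraic integer in a fixed number field, and its conjugates grow at most exponentially in $|k|$. Taking its norm gives $|\lambda^k-1|\geq C^{-|k|}$ for a constant $C$. So $\mu$ converges near $0$. Replacing $t$ by $t-\mu(z)$ replaces $h$ by $\tau$ in \eqref{e:id}. Since $\mu$ is even, we still have $\iota(z,t)=(-z,t+1/2)$.

For small $\epsilon>0$, the series $\tau$ converges and is uniformly close to $\tau_0$ on the $\lambda$-invariant open set
\begin{align*}
\Delta=\{z\in\CC^m\mid|z^k|<\epsilon^{|k|}\text{ for all }0\neq k\in\mathcal R\}.
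\end{align*}
Thus a neighborhood of $E$ in $X$ is biholomorphic to a neighborhood of $\{z=0\}$ in the quotient of $\Delta\times\CC$ by \eqref{e:id}, with $h=\tau$.

\begin{proposition}\label{p:hopf}
There is a compact complex manifold $Z$ containing a Hopf manifold $H\simeq S^1\times S^{2m-1}$ as a hypersurface, such that $Z\setminus H=X\setminus E$. The circle action and $\iota$ extend to $Z$ and are free near $H$. Moreover $H/S^1=S^{2m-1}$, and a meridian of $H$ projects to a loop homotopic to $c$ in $P$.
\end{proposition}
\begin{proof}
Choose $\ell_j$ with $e^{2\pi i\ell_j}=\lambda_j$, and write $\ell_j=a_j+b_j\tau$, where $a_j$ and $b_j$ are real and depend on $\tau$. After adding integers to the $\ell_j$ and decreasing $\epsilon$, we may assume that $a_j>1$ on $\Delta$. For $0\neq k\in\mathcal R$ the number $k\cdot\ell$ is an integer, so $k\cdot b=0$ and $k\cdot\ell=k\cdot a>0$. Define
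\begin{align*}
v=e^{2\pi it/\tau},\qquad u_j=z_j\,e^{-2\pi i\ell_jt/\tau}.
\end{align*}
These functions are invariant under the second identification in \eqref{e:id}. For $k\in\mathcal R$ we have $z^k=u^kv^{k\cdot\ell}$. Hence $\tau$ becomes a holomorphic function on
\begin{align*}
\Omega=\{(u,v)\in\CC^m\times\CC\mid|u^kv^{k\cdot\ell}|<\epsilon^{|k|}\text{ for all }0\neq k\in\mathcal R\}.
\end{align*}
The mapping $(u,v)$ identifies the quotient of $\Delta\times\CC$ by the second identification with $\Omega\cap\{v\neq0\}$. Its inverse is $t=\tau\log v/2\pi i$, $z_j=u_je^{\ell_j\log v}$.

Translation of $t$ by $s\in\RR$ becomes the flow
\begin{align*}
\Phi_s(u,v)=\big((e^{-2\pi i\ell_js/\tau}u_j)_j,\ e^{2\pi is/\tau}v\big),
\end{align*}
which is defined on all of $\Omega$ and preserves $\tau$. It multiplies $|v|$ by $e^{\nu s}$ and $|u_j|$ by $e^{-a_j\nu s}$, where $\nu=2\pi\,{\rm Im}\,\tau/|\tau|^2$ is bounded away from zero. So $\Phi_1$ generates a free and proper action on $\{v\neq0\}$ and also on $\{u\neq0\}$. The quotients
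\begin{align*}
U=(\Omega\cap\{v\neq0\})/\Phi_1,\qquad U'=(\Omega\cap\{u\neq0\})/\Phi_1
\end{align*}
contain $E=\{u=0\}$ and the Hopf manifold $H=\{v=0\}$ respectively, and $U\setminus E=U'\setminus H$.

The continuous function $r=\max_j|u_j||v|^{a_j}$ is invariant under the flow. Its zero set is $E$ in $U$ and $H$ in $U'$. Let $\delta<\min(\epsilon,1)$. Since $|u^kv^{k\cdot\ell}|\leq r^{|k|}$, the subset $\{r\leq\delta\}$ of $\Omega$ is closed in $\CC^{m+1}$. In this subset, an orbit with $v\neq0$ meets $\{|v|=1\}$ at a point where all $|u_j|\leq1$. An orbit with $u\neq0$ meets $\{\max_j|u_j|=1\}$ at a point where $|v|\leq1$. So $\{r\leq\delta\}$ is compact in both $U$ and $U'$, and these sets form neighborhood bases of $E$ and of $H$. For small $\delta$, replacing $\{r<\delta\}\subset U$ by $\{r<\delta\}\subset U'$ therefore turns $X$ into a compact complex manifold $Z$.

The circle action extends by $\Phi_s$. It is free on $U'$, and $H/S^1$ is the orbit space of a linear contracting flow on $\CC^m\setminus\{0\}$, which is $S^{2m-1}$. The involution extends by $(u,v)\mapsto\Phi_{1/2}(-u,v)$. This mapping has square $\Phi_1$, so it induces a free involution of $U'$. Finally, along a meridian of $H$ the coordinate $v$ turns once, so $t$ increases by $\tau$. The projected loop in $P$ goes once around $c$.
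\end{proof}

\subsection{The topology}
\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $Z$ be as in Proposition~\ref{p:hopf}, and put $N=Z/S^1$. The sphere $\Sigma=H/S^1$ has codimension two in $N$, and $N\setminus\Sigma=P\setminus c$. Since $c$ has codimension $2m\geq4$, removing it from $P$ changes neither $\pi_1$ nor $H_j$ for $j\leq2m-2$.

The group $\pi_1(N)$ is the quotient of $\pi_1(P)=H_1(A,\ZZ)\rtimes\ZZ$ by the normal closure of $c$. This is the cokernel of $1-g_*$ on $H_1(A,\ZZ)$, which is zero by Lemma~\ref{l:g}. Now $Z\setminus D\to N\setminus D$ is a circle bundle. The submanifold $D$ has codimension four in $Z$ and three in $N$, and the circle orbits can be contracted into $D$. Hence $Z$ is simply connected.

From now on coefficients are rational. By the Wang sequence and Lemma~\ref{l:g}, we have $H_1(P)=\QQ[c]$ and $H_2(P)=0$, and $H_3(A)\to H_3(P)$ is surjective. By the Thom isomorphism, $H_3(N,N\setminus\Sigma)=0$, and $H_2(N,N\setminus\Sigma)$ is generated by a meridian disc, whose boundary is $[c]$. It follows that $H_2(N)=0$, and that $H_3(N)$ is a quotient of $H_3(A)$ if $m\geq3$.

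The direct images of the constant sheaf under $Z\to N$ are the constant sheaf in degree zero and, in degree one, the extension by zero of the constant sheaf on $N\setminus D$. The Leray spectral sequence thus gives exact sequences
\begin{align}\label{e:gysin}
H^j(N)\longrightarrow H^j(Z)\longrightarrow H^{j-1}(N,D).
\end{align}
As $D$ is connected and $H^1(N)=H^2(N)=0$, we have $H^1(N,D)=0$ and $H^2(N,D)\simeq H^1(D)$. So $b_2(Z)=0$. The fixed set of the circle action is $D$, so $\et(Z)=\et(D)$. By \eqref{e:chiD}, $(-1)^n\et(Z)$ can be made arbitrarily large.

Finally let $n\geq4$, so that $m\geq3$. The Lefschetz hyperplane theorem gives $H^1(D)\simeq H^1(A)$. The involution $\iota$ commutes with the circle action, so it acts on the sequence \eqref{e:gysin}. Since it induces $-1$ on $A$, it acts by $-1$ on both $H^3(N)$ and $H^1(D)$. Therefore $H^3(Z)$ has no non-zero $\iota$-invariant class, and the complex manifold $Z/\iota$ satisfies $b_1=b_2=b_3=0$.
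\end{proof}

\end{document}
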